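\documentclass[12pt]{amsart}

\usepackage{amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
\newcommand{\bk}{\mathbf k}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\balp}{\boldsymbol\alpha}
\newcommand{\bbet}{\boldsymbol\beta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bome}{\boldsymbol\omega}

\begin{document}

\title[Inequalities for split forms]{On Diophantine inequalities\\ for split forms of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D75, 11E76, 11P32, 11P55.}

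\begin{abstract}
We prove an analogue of Oppenheim's conjecture for non-diagonal forms of large degree $d$ in
quasi-polynomially many variables. An indefinite sum of three real forms in separate variables
takes a dense set of values at integer points, provided that one of the forms is irrational and
the other two are non-singular in at least $d^{6\log d}$ variables. A related conclusion holds
at prime points.
\end{abstract}
\maketitle

\section{Introduction}
A real form is called \emph{irrational} when it is not proportional to a form with rational
coefficients. Margulis \cite{Mar} confirmed Oppenheim's conjecture that an indefinite,
irrational, non-singular quadratic form in three or more variables takes a dense set of values
at integer points. For diagonal forms of degree $d$, the method of Davenport and Heilbronn
\cite{DH} solves the corresponding inequalities with $O(d\log d)$ variables, as was shown by
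Davenport and Roth \cite{DR}, and for prime variables by Vaughan \cite{Vau}. Much less is known
for other forms. Schmidt \cite{Sch} proved that forms of odd degree in enough variables take
small values, and Chow \cite{Cho} has considered cubic forms that split into several parts.
The available methods rest on diagonalisation or on repeated differencing, and so require a
number of variables at least exponential in $d$. The same is true for equations, both in
Birch's theorem \cite{Bir} and in its recent refinements \cite{DW, DY}.\par

Our object is to remove the exponential dependence on $d$ for forms that split into three
parts, none of which need be diagonal. Let $f$ be a real polynomial in $n$ variables with
leading form $F$, and write $B(f)$ for the codimension in $\C^n$ of the variety
$\nabla F=\mathbf 0$. Thus $B(f)=n$ when $F$ is non-singular. We put
\[
\nu(d,r)=d\binom{d+r-2}{r-1}\quad \text{and}\quad
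n_0(d)=\nu\bigl(d,\lceil 4\log_2(2d)\rceil\bigr).
\]
Since $\nu(d,r)\le d^r$, one has $n_0(d)\le d^{6\log d}$ when $d$ is large. In the next two
theorems, we suppose that $d\ge 4$, that $f_1$ and $f_2$ are real polynomials of degree $d$
with $B(f_i)\ge n_0(d)$, and that $H$ is a real form of degree $d$. We write
\[
\Phi=f_1(\bx_1)+f_2(\bx_2)+H(\bw)\quad \text{and}\quad
\Phi^*=F_1(\bx_1)+F_2(\bx_2)+H(\bw),
\]
where $F_i$ is the leading form of $f_i$, and the three sets of variables are disjoint.

\begin{theorem}\label{th1}
When $H$ is irrational and $\Phi^*$ is indefinite, the values of $\Phi$ at integer points are
dense in $\R$.
\end{theorem}

In particular, this conclusion holds for the sum of three copies of any indefinite, irrational,
non-singular form in at least $n_0(d)$ variables. It also holds for every indefinite,
irrational, non-singular form that splits into four parts with at least $n_0(d)$ variables
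each, since some two of the parts have an irrational sum. When $H$ is a binary diagonal form,
all of the variables may be taken prime.

\begin{theorem}\label{th2}
Let $H(\bw)=\lambda_1w_1^d+\lambda_2w_2^d$, where $\lambda_1/\lambda_2$ is irrational.
\begin{itemize}
\item[(i)] If $\Phi^*$ takes both signs at points with positive coordinates, then the values
of $\Phi$ at points with prime coordinates are dense in $\R$.
\item[(ii)] If $\lambda_1/\lambda_2$ is algebraic, and $\Phi^*$ is positive at some point with
positive coordinates, then the inequality $|\Phi-\tau|<\tau^{-1/(33d^3)}$ is soluble in primes
for every sufficiently large real number $\tau$.
\end{itemize}
\end{theorem}

Both theorems depend on the following estimate, in which no splitting is assumed and no
arithmetic condition is imposed on the coefficients.

\begin{theorem}\label{th3}
Let $d\ge 2$ and $r\ge 1$, and let $f$ be a real polynomial of degree $d$ in $n$ variables with
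$B(f)\ge \nu(d,r)$. Then on any set of at least $P^{n-o(1)}$ integer points of $[-P,P]^n$, the
function $\lfloor f\rfloor$ takes at least $P^{d-\Delta-o(1)}$ distinct values, where
$\Delta=d(d-1)2^{-r}$.
\end{theorem}

Since there are only $O(P^d)$ possible values, this is close to best possible once $r$ exceeds
a suitable multiple of $\log d$. We stress that we do not obtain the conclusion of Theorem
\ref{th1} for forms that do not split, or that split into just two parts. Moreover, one expects
a number of variables linear in $d$ to suffice.\par

In place of differencing, we restrict $f$ to lines and interpolate. Each such step halves the
loss in the exponent, and after $r$ steps we are left with a system of linear forms whose
coefficients are large. We treat these linear forms in \S2, and carry out the iteration in
\S3. The idea of controlling lines by means of a few of their points is familiar from work of
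Bourgain \cite{Bou99} and of Katz and Tao \cite{KT} on the Kakeya problem. In \S4 we deduce
Theorems \ref{th1} and \ref{th2} by a form of the Davenport--Heilbronn method. Here, as in
Vinogradov's treatment of Waring's problem, two large sets of well-spaced values are combined
with an estimate of Weyl type. It is essential that the saving in this estimate be polynomial
in $1/d$, and for this we rely on Vinogradov's mean value theorem \cite{BDG}.\par

Our basic parameter is $P$, a large real number, and $o(1)$ refers to the limit $P\to\infty$,
possibly along a sequence. Implicit constants may depend on any quantity held fixed as $P$
grows, and estimates involving $\eps$ are asserted for all $\eps>0$. A set of integer points of
$[-P,P]^k$, depending on $P$, is called \emph{large} if it has at least $P^{k-o(1)}$ elements.
For a real vector $\bx$, we write $|\bx|$ for its supremum norm and $\|\bx\|$ for its distance
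in this norm from the nearest integer vector, and we form $\lfloor\bx\rfloor$ coordinatewise.
As usual, $e(x)=\exp(2\pi \mathrm ix)$.

\section{Auxiliary estimates for linear forms}
In this section and the next, we fix $f$, $d$ and $r$ as in Theorem \ref{th3}, and put
\[
D=d-1\quad \text{and}\quad R=\binom{d+r-2}{r-1},
\]
so that $B(f)\ge dR$. When $\be=(e_1,\ldots,e_m)$ is a vector of non-negative integers with sum
$d$, we define
\[
c_\be(\by_1,\ldots,\by_m)=\bigl((\by_2\cdot\nabla)^{e_2}\cdots(\by_m\cdot\nabla)^{e_m}f\bigr)(\by_1).
\]
This is a polynomial of degree at most $d$, and $c_{(d)}=f$. There are $R$ vectors $\be$ with
$m=r+1$ and $e_m=1$, and for these $c_\be$ is linear in its last argument. Writing
$Y=(\by_1,\ldots,\by_r)$, we assemble these $R$ polynomials $c_\be(Y,\bz)$ into a vector
$A(Y)^{\mathsf T}\bz$. Thus $A(Y)$ is an $n\times R$ matrix whose entries have degree at most
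$D$. Given $U\in \C^{nr}$, we define matrices $A_j=A_j(Y,U)$ by the expansion
\begin{equation}\label{2.1}
A(Y+tU)=\sum_{j=0}^D t^{D-j}A_j.
\end{equation}
The entries of $A_j$ have degree at most $j$ in $Y$. Our first lemma is a dimension count of a
kind known from the theory of linear sections of hypersurfaces (compare \cite{HMP}).

\begin{lemma}\label{lem2.1}
There exists $U\in\Z^{nr}$ such that some $dR\times dR$ minor $\Xi(Y)$ of the matrix
$(A_0,\ldots,A_D)$ has degree exactly $N=\frac12RD(D+1)$ in $Y$.
\end{lemma}

\begin{proof}
Let $A^*$ and $A_j^*$ be the matrices obtained on replacing $f$ by $F$. Then $A_j^*$ is the
part of $A_j$ having degree $j$ in $Y$. It suffices to find one complex point $(Y,U)$ at which
$(A_0^*,\ldots,A_D^*)$ has rank $dR$. For then some maximal minor of this matrix is a non-zero
polynomial, and it remains so after a suitable integral specialisation of $U$.\par

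Fix a non-zero $\bbet=(\bbet_0,\ldots,\bbet_D)\in\C^{dR}$, and let $\mathcal Z_{\bbet}$ be the
cone in $\C^{2nr}$ defined by $\sum_jA_j^*\bbet_j=\mathbf 0$. Substitute
$U=(u_1\bv,\ldots,u_r\bv)$ and $Y=u_0U$, where $\bv\in\C^n$. The column of $A_j^*$ indexed by
$\be$ then becomes
\[
\binom Dj\frac{D!}{e_1!}\,u_0^ju_1^{e_1}\cdots u_r^{e_r}\,\nabla F(\bv).
\]
The monomials occurring here are distinct, so we may choose $u_0,\ldots,u_r$ in such a way that
$\sum_jA_j^*\bbet_j$ is a non-zero constant multiple of $\nabla F(\bv)$. Thus
$\mathcal Z_{\bbet}$ meets a certain linear space of dimension $n$ in a variety of dimension
$n-B(f)$. Every component of a cone contains the origin, and so the affine dimension theorem
shows that $\dim \mathcal Z_{\bbet}\le 2nr-B(f)$. As $\bbet$ varies over $\mathbb P^{dR-1}$,
these cones therefore sweep out a set of dimension at most $2nr-B(f)+dR-1<2nr$. Any point
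outside this set has the required property.
\end{proof}

We fix such $U$ and $\Xi$, and also a number $\gamma$ with $0<\gamma<1$. An integer point $Y$
with $|Y|\le 2P$ is called \emph{regular} if $|\Xi(Y)|\ge P^{N-\gamma}$. Choose an integer
vector at which the leading form of $\Xi$ does not vanish. On each line in this direction,
$\Xi$ is a polynomial of degree $N$ with fixed leading coefficient, and the irregular points
lie within $O(P^{1-\gamma/N})$ of its roots. There are consequently $O(P^{nr-\gamma/N})$
irregular points. The matrices $P^{-j}A_j$ have bounded entries, and so when $Y$ is regular,
Cramer's rule yields
\begin{equation}\label{2.2}
\max_{0\le j\le D}P^j|\bbet_j|\ll P^\gamma\biggl|\sum_{j=0}^DA_j\bbet_j\biggr|
\qquad (\bbet_0,\ldots,\bbet_D\in\R^R).
\end{equation}

\begin{lemma}\label{lem2.2}
There is a number $c>0$ such that all but $O(P^{nr-c})$ of the integer points $Y$ with
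$|Y|\le P$ have the following property. Whenever $\balp\in\R^R$ satisfies
\begin{equation}\label{2.3}
|\balp|\le P^{-4\gamma}\quad\text{and}\quad \|A(Y)\balp\|\le P^{-1-4\gamma},
\end{equation}
one has $|\balp|\le P^{-d}$.
\end{lemma}

\begin{proof}
Call $Y$ \emph{bad} if \eqref{2.3} has a solution for which the integer vector nearest to
$A(Y)\balp$ is non-zero. Since $A(Y)=A_D$, it follows from \eqref{2.2} that a regular point
which is not bad has the stated property. It remains to count the bad points.\par

Fix an integer $M>d^2R/\gamma$, and put $T=\lfloor P^{\gamma/(2M)}\rfloor$. We claim that when
$Y$ is regular, fewer than $M$ of the points $Y+tU$ with $1\le t\le T$ are bad. Suppose
otherwise. Then for $1\le h\le M$, there are distinct integers $t_h\in[1,T]$, real vectors
$\balp_h$ and non-zero integer vectors $\bk_h$ with
\[
|\balp_h|\le P^{-4\gamma}\quad\text{and}\quad |A(Y+t_hU)\balp_h-\bk_h|\le P^{-1-4\gamma}.
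\]
Given integers $s_1,\ldots,s_M$ with $|s_h|\le P^\gamma$, we write
\[
\ba_l=\sum_{h=1}^Ms_ht_h^l\balp_h\quad\text{and}\quad \bb_l=\sum_{h=1}^Ms_ht_h^l\bk_h
\qquad (0\le l\le 2M).
\]
Then $|\ba_l|\ll P^{-2\gamma}$, and by \eqref{2.1} we have
\begin{equation}\label{2.4}
\sum_{j=0}^DA_j\ba_{l+D-j}=\bb_l+O(P^{-1-2\gamma})\qquad (0\le l<M).
\end{equation}
The vector $(\ba_0,\ldots,\ba_{D-1})$ lies in $[-1,1]^{DR}$, a region covered by $O(P^{dDR})$
cubes of side $P^{-d}$. Since $\gamma M>dDR$, the box principle permits us to choose the $s_h$,
not all zero, so that $|\ba_l|\le P^{-d}$ for $0\le l<D$. The estimates
\begin{equation}\label{2.5}
P^j|\ba_{l+D-j}|\ll P^{-\gamma}\qquad (0\le j\le D)
\end{equation}
then hold for $l=0$.\par

Suppose that \eqref{2.5} holds for some $l<M$. Then \eqref{2.4} shows that the integer vector
$\bb_l$ is $O(P^{-\gamma})$, and hence is zero. A second application of \eqref{2.4}, in
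combination with \eqref{2.2}, now gives the stronger bounds
\[
P^j|\ba_{l+D-j}|\ll P^{-1-\gamma}\qquad (0\le j\le D).
\]
These supply \eqref{2.5} with $l+1$ in place of $l$ when $1\le j\le D$, and the case $j=0$ is
already known. We deduce by induction that $\bb_l=\mathbf 0$ for $0\le l<M$. The Vandermonde
matrix $(t_h^l)$ is invertible, and so $s_h\bk_h=\mathbf 0$ for every $h$. This contradiction
confirms our claim.\par

Each bad point of $[-P,P]^{nr}$ has $T$ representations as $Y+tU$ with $|Y|\le 2P$ and
$1\le t\le T$. On separating the regular and irregular $Y$, we find that the number of bad
points is $O(P^{nr}T^{-1}+P^{nr-\gamma/N})$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem2.3}
Let $\Omega$ be a large set of points $(Y,\bz)\in\Z^{n(r+1)}$. Then for some $Y$, the vector
$\lfloor A(Y)^{\mathsf T}\bz\rfloor$ takes at least $P^{dR-o(1)}$ values as $\bz$ varies with
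$(Y,\bz)\in\Omega$.
\end{lemma}

\begin{proof}
Those $Y$ whose fibre in $\Omega$ has at least half the average size form a large set. One of
them therefore has the property described in Lemma \ref{lem2.2}, and we fix this $Y$. Let $I$
be the number of integer points $\bz$ with $|\bz|\le 2P$ and $|A(Y)^{\mathsf T}\bz|\le 1$. Then
each value is taken at most $I$ times on the fibre.\par

Take a non-negative Schwartz function $\psi$ with $\psi\ge 1$ on $[-2,2]$, whose Fourier
transform is supported in $[-1,1]$, and write $\psi(\bx)=\prod_i\psi(x_i)$ for vectors $\bx$.
Put $C=P^{4\gamma}$. By Fourier inversion and Poisson summation, we have
\[
I\le\sum_{\bz\in\Z^n}\psi\Bigl(\frac{\bz}{CP}\Bigr)\psi\Bigl(\frac{A(Y)^{\mathsf T}\bz}{C}\Bigr)
=C^{n+R}P^n\int_{\R^R}\widehat\psi(C\balp)\sum_{\bk\in\Z^n}
\widehat\psi\bigl(CP(\bk-A(Y)\balp)\bigr)\,\mathrm d\balp.
\]
The integrand is bounded, and vanishes unless \eqref{2.3} holds. Hence
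$I\ll C^{n+R}P^{n-dR}$, and the number of values is at least $P^{dR-4\gamma(n+R)-o(1)}$. Since
$\gamma$ may be taken arbitrarily small, the proof is complete.
\end{proof}

\section{The lower bound for the number of values}
By a \emph{system of level $m$} we mean a set $\mathcal E$ of vectors $\be=(e_1,\ldots,e_m)$
of non-negative integers, each having sum $d$ and $e_m\ge 1$. When $\Omega\subset\Z^{nm}$ is
finite, we fix $\by_1,\ldots,\by_{m-1}$ and count the distinct vectors
\[
\bigl(\lfloor c_\be(\by_1,\ldots,\by_m)\rfloor\bigr)_{\be\in\mathcal E}
\]
that arise as $\by_m$ varies with $(\by_1,\ldots,\by_m)\in\Omega$. The maximum of this count
over $\by_1,\ldots,\by_{m-1}$ is denoted by $V(\Omega,\mathcal E)$. We say that an exponent
$\delta$ is \emph{admissible at level $m$} if, for every large set $\Omega\subset\Z^{nm}$ and
every system $\mathcal E$ of level $m$, one has
\begin{equation}\label{3.1}
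\frac{\log V(\Omega,\mathcal E)}{\log P}\ge
\sum_{\be\in\mathcal E}\bigl(d-\delta(e_m-1)\bigr)-o(1).
\end{equation}

\begin{lemma}\label{lem3.1}
The exponent $d$ is admissible at level $r+1$.
\end{lemma}

\begin{proof}
Each coordinate of the vector in Lemma \ref{lem2.3} takes $O(P^d)$ values, and so any $u$ of
the coordinates together take at least $P^{du-o(1)}$ values. We apply this observation to the
elements of $\mathcal E$ with $e_{r+1}=1$. When $\delta=d$, the remaining elements make a
non-positive contribution to the sum in \eqref{3.1}.
\end{proof}

\begin{lemma}\label{lem3.2}
Suppose that $m\ge 1$ and that $\delta$ is admissible at level $m+1$. Then $\delta/2$ is
admissible at level $m$.
\end{lemma}

\begin{proof}
Let $\Omega\subset\Z^{nm}$ be large, and let $\mathcal E$ be a system of level $m$ having $n_j$
elements with $e_m=j$. For $Y=(\by_1,\ldots,\by_m)\in\Omega$ and $0\le j\le d$, let $\pi_j(Y)$
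be the list consisting of $\by_1,\ldots,\by_{m-1}$ and the integers $\lfloor c_\be(Y)\rfloor$
with $\be\in\mathcal E$ and $e_m\le j$. By a dyadic dissection, there are numbers
$M_0,\ldots,M_d$ and a set $\Omega_1\subseteq\Omega$, with
$|\Omega_1|\gg|\Omega|(\log P)^{-d-1}$, such that every fibre of $\pi_j$ in $\Omega$ which
meets $\Omega_1$ has cardinality in $[M_j,2M_j)$. Define $h_j$ by $P^{h_j}=M_{j-1}/M_j$. Then
\begin{equation}\label{3.2}
\text{on $\Omega_1$, each value of $\pi_{j-1}$ extends to at most $2P^{h_j}$ values of $\pi_j$.}
\end{equation}
Moreover, the set $\Omega_1$ meets at least $|\Omega_1|/(2M_d)$ fibres of $\pi_d$, and at most
$|\Omega|/M_0$ fibres of $\pi_0$. Hence
\begin{equation}\label{3.3}
V(\Omega,\mathcal E)\ge P^{h_1+\ldots+h_d-o(1)}.
\end{equation}

We next find many lines containing $d+1$ points of $\Omega_1$. For $\bz\in\Z^n$, write
\[
Y[v]=(\by_1,\ldots,\by_{m-1},\by_m+v\bz).
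\]
Let $\rho$ be the density of $\Omega_1$ among the integer points of $[-2P,2P]^{nm}$, and put
$T=\lceil 2d/\rho\rceil$, so that $T=P^{o(1)}$. Fix $\bz$ with $|\bz|\le P/T$. As $Y$ runs over
the integer points with $|Y|\le 2P$, the number of integers $v\in[1,T]$ with $Y[v]\in\Omega_1$
has mean $\rho T\ge 2d$. It therefore exceeds $d$ for a proportion at least $\rho/2$ of these
points. We replace each such $Y$ by the first point $Y[v]$ lying in $\Omega_1$, an operation
that is at most $T$-to-one, and then classify the pairs $(Y,\bz)$ according to the positions of
the next $d$ such points. In this way we obtain integers $0<v_1<\ldots<v_d<T$ and a large set
$\Omega^+\subset\Z^{n(m+1)}$ such that
\[
Y,\ Y[v_1],\ \ldots,\ Y[v_d]\in\Omega_1\quad\text{whenever}\quad (Y,\bz)\in\Omega^+.
\]

Write $\be(i)=(e_1,\ldots,e_{m-1},e_m-i,i)$. Then
\begin{equation}\label{3.4}
c_\be(Y[v])=c_\be(Y)+\sum_{i=1}^{e_m}\kappa_iv^ic_{\be(i)}(Y,\bz),
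\end{equation}
where $\kappa_i=1/i!$ when $m=1$, and $\kappa_i=\binom{e_m}{i}$ otherwise. We introduce the
systems of level $m+1$ given by
\[
\mathcal E_J=\{\be(i):\be\in\mathcal E,\ 1\le i\le e_m\le J\}\qquad (0\le J\le d),
\]
and claim that
\begin{equation}\label{3.5}
V(\Omega^+,\mathcal E_J)\le P^{h_1+2h_2+\ldots+Jh_J+o(1)}.
\end{equation}
This is trivial for $J=0$. Let $J\ge 1$, and suppose that $Y$ and the integer parts of the
polynomials indexed by $\mathcal E_{J-1}$ have been specified. By \eqref{3.4}, the numbers
$c_\be(Y[v_l])$ with $\be\in\mathcal E$ and $e_m<J$ are then known to within $O(T^d)$. There
are thus $P^{o(1)}$ possibilities for each $\pi_{J-1}(Y[v_l])$, and by \eqref{3.2}, at most
$P^{Jh_J+o(1)}$ possibilities for
\[
\pi_J(Y[v_1]),\ \ldots,\ \pi_J(Y[v_J]).
\]
Fix one of these. When $e_m=J$, the polynomial \eqref{3.4} has degree at most $J$ in $v$, its
constant term is known, and its values at $v_1,\ldots,v_J$ are known to within $1$. Lagrange's
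formula determines its coefficients to within $O(T^d)$. There remain $P^{o(1)}$ choices for the
integers $\lfloor c_{\be(i)}(Y,\bz)\rfloor$, and \eqref{3.5} follows by induction.\par

The vectors $\be(i)$ are distinct for distinct pairs $(\be,i)$, and
\[
\sum_{i=1}^j\bigl(d-\delta(i-1)\bigr)=j\bigl(d-\tfrac12\delta(j-1)\bigr).
\]
Put $x_j=h_j-n_j\bigl(d-\frac12\delta(j-1)\bigr)$ and $S_J=x_1+2x_2+\ldots+Jx_J$. Since
$\delta$ is admissible at level $m+1$, a comparison of \eqref{3.1} and \eqref{3.5} shows that
$S_J\ge -o(1)$ for $1\le J\le d$. By partial summation, we conclude that
\[
x_1+\ldots+x_d=\frac{S_d}{d}+\sum_{J=1}^{d-1}\frac{S_J}{J(J+1)}\ge -o(1).
\]
In view of \eqref{3.3}, this gives \eqref{3.1} with $\delta/2$ in place of $\delta$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th3}]
By Lemma \ref{lem3.1} and $r$ applications of Lemma \ref{lem3.2}, the exponent $2^{-r}d$ is
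admissible at level $1$. The theorem is the case $\mathcal E=\{(d)\}$ of \eqref{3.1}.
\end{proof}

\section{The solubility of the inequalities}
We treat Theorems \ref{th1} and \ref{th2} together, and refer to them as the integer case and
the prime case. Let $(\bxi_1,\bxi_2,\bome)$ be a real point with $H(\bome)\ne 0$, to be chosen
later. We suppose that its coordinates lie in $(-1,1)$, and in the prime case that they are
positive. Put
\[
\sigma=1/(8d^2)\quad\text{and}\quad L=P^{d-1/4}.
\]

In the integer case, let $\mathcal W$ be the set of integer points $\bw$ with $|\bw|\le P$. A
form taking rational values at all integer points has rational coefficients. We may therefore
fix integer vectors $\bv_1$ and $\bv_2$ for which the numbers $\lambda_i=H(\bv_i)$ have
irrational ratio. In the prime case, put $X_i=\frac23\omega_iP$, and let $\mathcal W$ be the
set of pairs of primes with $X_i<w_i\le 2X_i$. In both cases we write
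$\theta=\lambda_1/\lambda_2$ and
\[
g(\alpha)=|\mathcal W|^{-1}\sum_{\bw\in\mathcal W}e(\alpha H(\bw)).
\]
We say that $P$ is \emph{good} if $\|v\theta\|\ge P^{-1}$ for all integers $v$ with
$1\le v\le P^{2/5}$. When $q$ is a large denominator of a convergent to $\theta$, the number
$q^2$ is good. When $\theta$ is algebraic, Roth's theorem \cite{Rot} shows that all large $P$
are good.

\begin{lemma}\label{lem4.1}
Suppose that $P$ is good and $P^{1/6-d}\le|\alpha|\le P^{1/8}$. Then
$g(\alpha)\ll P^{-\sigma}$.
\end{lemma}

\begin{proof}
We first show that the desired bound holds unless, for $i=1$ and $2$, there are integers $a_i$
and $q_i$ with
\begin{equation}\label{4.1}
1\le q_i\ll P^{1/8}\quad\text{and}\quad |q_i\lambda_i\alpha-a_i|\ll P^{1/8-d}.
\end{equation}
In the integer case, we use the consequence of \cite{BDG} recorded in
\cite[Theorem 5]{Bou17}. If $\phi$ is a real polynomial of degree $d$ whose leading coefficient
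lies within $q^{-2}$ of a reduced fraction $a/q$, then
\[
\sum_{1\le t\le X}e(\phi(t))\ll X^{1+\eps}\bigl(q^{-1}+X^{-1}+qX^{-d}\bigr)^{1/(d(d-1))}.
\]
The right hand side increases with $X$. By Dirichlet's theorem, there are coprime integers
$a_i$ and $q_i$ with $1\le q_i\le P^{d-1/8}$ and $|q_i\lambda_i\alpha-a_i|\le P^{1/8-d}$. Divide
$\mathcal W$ into $O(|\mathcal W|/P)$ progressions of length $O(P)$ with common difference
$\bv_i$. On each of them, $\alpha H$ is a polynomial with leading coefficient
$\lambda_i\alpha$. Thus $g(\alpha)\ll P^{-\sigma}$ whenever $q_i>P^{1/8}$.\par

In the prime case, we appeal to an estimate of Kumchev and Wooley \cite[Lemma 2.2]{KW}. For
$d\ge 4$, this shows that either
\[
\sum_{X<p\le 2X}e(\beta p^d)\ll X^{1-1/(3d(d-1))+\eps},
\]
the sum being over primes, or else $|q\beta-a|\le X^{1/8-d}$ for some integers $a$ and $q$ with
$1\le q\le X^{1/8}$. We take $X=X_i$ and $\beta=\lambda_i\alpha$.\par

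Suppose then that \eqref{4.1} holds for both indices. Our hypothesis on $\alpha$ ensures that
$1\le|a_i|\ll P^{1/8}|\alpha|\le P^{1/4}$. Also,
\[
\lambda_2\alpha(a_2q_1\theta-a_1q_2)=a_2(q_1\lambda_1\alpha-a_1)-a_1(q_2\lambda_2\alpha-a_2)
\ll|\alpha|P^{1/4-d}.
\]
Hence $v=|a_2|q_1$ satisfies $1\le v\ll P^{3/8}$ and $\|v\theta\|\ll P^{1/4-d}$. This is
impossible when $P$ is large and good.
\end{proof}

\begin{lemma}\label{lem4.2}
There is a number $\kappa>0$ such that, whenever $|\mu-H(\bome)P^d|\le\kappa P^d$, the number
of points $\bw\in\mathcal W$ with $|H(\bw)-\mu|\le L/2$ is $\gg P^{-1/4}|\mathcal W|$.
\end{lemma}

\begin{proof}
By Euler's identity, some partial derivative of $H$, say the first, is non-zero at $\bome$. Let
$\kappa$ be small, and fix the coordinates $w_i$ with $i\ge 2$ subject to
$|w_i-\omega_iP|\le\kappa P$. This retains a positive proportion of their possible values. The
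equation $H(\bw)=\mu$ then has a real root $w_1=\omega_1P+O(\kappa P)$, and the required
inequality holds on an interval of length $\gg P^{3/4}$ about this root. That interval contains
$\gg P^{3/4}$ integers, and by the prime number theorem in short intervals \cite{Hux}, it
contains $\gg P^{3/4}/\log P$ primes.
\end{proof}

\begin{lemma}\label{lem4.3}
Suppose that $P$ is large and good, and that
$\tau=(\Phi^*(\bxi_1,\bxi_2,\bome)+o(1))P^d$. Then the inequality $|\Phi-\tau|<P^{-\sigma/4}$
is soluble in integers, and in the prime case it is soluble in primes.
\end{lemma}

\begin{proof}
Let $\mathcal X_i$ be the set of integer points, or of points with prime coordinates,
satisfying $|\bx_i-P\bxi_i|\le\kappa'P$. Here we take $\kappa'>0$ so small that $|\bx_i|\le P$
and $|f_i(\bx_i)-F_i(\bxi_i)P^d|\le\frac13\kappa P^d$ on $\mathcal X_i$. These sets are large.
We apply Theorem \ref{th3} with $r=\lceil 4\log_2(2d)\rceil$, so that $\Delta<\sigma/2$, and
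obtain sets $\mathcal A_i\subseteq f_i(\mathcal X_i)$ with
$|\mathcal A_i|\ge P^{d-\sigma/2}$ whose elements are spaced at least $1$ apart. Put
\[
G_i(\alpha)=|\mathcal A_i|^{-1}\sum_{a\in\mathcal A_i}e(\alpha a).
\]
On an interval $\mathcal I$ of unit length, the mean value theorem of Montgomery and Vaughan
\cite{MV} gives $\int_{\mathcal I}|G_i|^2\,\mathrm d\alpha\ll|\mathcal A_i|^{-1}$. Thus, by
Schwarz's inequality,
\begin{equation}\label{4.2}
\int_{\mathcal I}|G_1(\alpha)G_2(\alpha)|\,\mathrm d\alpha\ll P^{\sigma/2-d}.
\end{equation}

For $\eta>0$, let $\mathcal R(\eta)$ be the mean value of
\[
\eta^{-1}\max\bigl\{0,\,1-\eta^{-1}|a_1+a_2+H(\bw)-\tau|\bigr\}
\]
over $(a_1,a_2,\bw)\in\mathcal A_1\times\mathcal A_2\times\mathcal W$. An application of Lemma
\ref{lem4.2} with $\mu=\tau-a_1-a_2$ shows that
\begin{equation}\label{4.3}
\mathcal R(L)\gg L^{-1}P^{-1/4}=P^{-d}.
\end{equation}
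Now take $\eta=P^{-\sigma/4}$. Writing $K(\alpha)=(\sin\pi\alpha)^2/(\pi\alpha)^2$, we have
\[
\mathcal R(\eta)-\mathcal R(L)=\int_{-\infty}^\infty G_1(\alpha)G_2(\alpha)g(\alpha)e(-\alpha\tau)
\bigl(K(\eta\alpha)-K(L\alpha)\bigr)\,\mathrm d\alpha.
\]
When $|\alpha|\le P^{1/6-d}$, the difference of the kernels is $O(L^2\alpha^2)=O(P^{-1/6})$.
Elsewhere, both kernels are bounded by $\min\{1,(\eta\alpha)^{-2}\}$. We use Lemma \ref{lem4.1}
for $P^{1/6-d}\le|\alpha|\le P^{1/8}$, and the trivial bound $|g(\alpha)|\le 1$ otherwise. On
summing \eqref{4.2} over unit intervals, we find that
\[
\mathcal R(\eta)-\mathcal R(L)\ll P^{\sigma/2-d}
\bigl(P^{-1/6}+\eta^{-1}P^{-\sigma}+\eta^{-2}P^{-1/8}\bigr)\ll P^{-d-\sigma/4}.
\]
By \eqref{4.3}, it follows that $\mathcal R(\eta)>0$, as required.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th1}]
Neither $F_1+F_2$ nor $H$ vanishes identically, and their sum is indefinite. They therefore
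take non-zero values of opposite signs. By homogeneity, we may choose
$(\bxi_1,\bxi_2,\bome)$ so that $\Phi^*(\bxi_1,\bxi_2,\bome)=0$ and $H(\bome)\ne 0$. Given a
real number $\tau$, we apply Lemma \ref{lem4.3} with $P$ tending to infinity through good
values. It follows that $\tau$ lies in the closure of the set of values of $\Phi$.
\end{proof}

\begin{proof}[The proof of Theorem \ref{th2}]
For part (i), the argument just given applies with all points confined to the positive orthant.
For part (ii), a small perturbation allows us to choose $(\bxi_1,\bxi_2,\bome)$ with positive
coordinates so that $\Phi^*(\bxi_1,\bxi_2,\bome)>0$ and $H(\bome)\ne 0$. We define $P$ by the
relation $\tau=\Phi^*(\bxi_1,\bxi_2,\bome)P^d$. When $\tau$ is large, the number $P$ is good,
and Lemma \ref{lem4.3} supplies a point with prime coordinates at which
$|\Phi-\tau|\ll\tau^{-1/(32d^3)}$. This establishes Theorem \ref{th2}.
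\end{proof}

\begin{thebibliography}{99}

\bibitem{Bir} B. J. Birch, \emph{Forms in many variables}, Proc. Roy. Soc. London Ser. A
\textbf{265} (1962), 245--263.

\bibitem{Bou99} J. Bourgain, \emph{On the dimension of Kakeya sets and related maximal
inequalities}, Geom. Funct. Anal. \textbf{9} (1999), 256--282.

\bibitem{Bou17} J. Bourgain, \emph{On the Vinogradov mean value}, Proc. Steklov Inst. Math.
\textbf{296} (2017), 30--40.

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in
Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math. (2) \textbf{184}
(2016), 633--682.

\bibitem{Cho} S. Chow, \emph{Cubic Diophantine inequalities for split forms}, Monatsh. Math.
\textbf{175} (2014), 213--225.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On indefinite quadratic forms in five
variables}, J. London Math. Soc. \textbf{21} (1946), 185--193.

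\bibitem{DR} H. Davenport and K. F. Roth, \emph{The solubility of certain Diophantine
inequalities}, Mathematika \textbf{2} (1955), 81--96.

\bibitem{DW} Y. Diao and L. Wurzinger, \emph{Improved bounds in Birch's theorem for forms in
many variables}, arXiv:2609.00757; \emph{Forms and polynomial covers in many variables},
arXiv:2611.33114.

\bibitem{DY} Y. Diao and S. Yamagishi, \emph{Prime points on smooth hypersurfaces},
arXiv:2610.09735.

\bibitem{HMP} J. Harris, B. Mazur and R. Pandharipande, \emph{Hypersurfaces of low degree},
Duke Math. J. \textbf{95} (1998), 125--160.

\bibitem{Hux} M. N. Huxley, \emph{On the difference between consecutive primes}, Invent. Math.
\textbf{15} (1972), 164--170.

\bibitem{KT} N. H. Katz and T. Tao, \emph{Bounds on arithmetic projections, and applications to
the Kakeya conjecture}, Math. Res. Lett. \textbf{6} (1999), 625--630.

\bibitem{KW} A. V. Kumchev and T. D. Wooley, \emph{On the Waring--Goldbach problem for seventh
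and higher powers}, Monatsh. Math. \textbf{183} (2017), 303--310.

\bibitem{Mar} G. A. Margulis, \emph{Discrete subgroups and ergodic theory}, Number theory,
trace formulas and discrete groups (Oslo, 1987), Academic Press, Boston, 1989, pp. 377--398.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math.
Soc. (2) \textbf{8} (1974), 73--82.

\bibitem{Rot} K. F. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika
\textbf{2} (1955), 1--20.

\bibitem{Sch} W. M. Schmidt, \emph{Diophantine inequalities for forms of odd degree}, Adv. in
Math. \textbf{38} (1980), 128--151.

\bibitem{Vau} R. C. Vaughan, \emph{Diophantine approximation by prime numbers, II}, Proc.
London Math. Soc. (3) \textbf{28} (1974), 385--401.

\end{thebibliography}

\end{document}
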